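# Distribution-Free Inference with Occasionally Binding Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a censored and kinked structural VAR (CKSVAR), one variable is subject to a lower bound, and its unobserved 'shadow' value may affect the system while the bound binds. The model has been estimated under Gaussianity, and without a limit theory. We show that Gaussianity is not needed. If the constrained variable responds to at least one observed lag, then all reduced-form slope coefficients, including those on current and lagged shadow values, are identified and can be estimated at rate $n^{1/2}$. The innovations need only have a finite mean and a density that is locally bounded away from zero. When that density is symmetric and otherwise unknown, we construct an estimator that attains the semiparametric efficiency bound, requiring no smoothness beyond finite Fisher information. We also prove that the Gaussian maximum likelihood estimator is asymptotically normal under correct specification.

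**Keywords:** structural VAR; zero lower bound; shadow rate; dynamic Tobit; semiparametric efficiency

**MSC codes:** 62M10, 62G20, 62N01. **JEL codes:** C14, C32, C34

## 1 Introduction

This paper concerns inference in the censored and kinked structural VAR (CKSVAR) of Mavroeidis (2021). In its leading application, the policy interest rate is the positive part of a 'shadow rate'. The negative part is unobserved and measures the stance of unconventional monetary policy. The coefficients on this latent series determine whether, and how much, policy is impaired by the zero lower bound (Mavroeidis, 2021; Ikeda et al., 2024; see also Aruoba et al., 2022).

Duffy, Mavroeidis and Wycherley (2023; hereafter DMW) show that a CKSVAR is stationary and weakly dependent whenever its deterministic part is stable. A principal motive for their work is to justify inference, and they prove that the Gaussian maximum likelihood estimator (MLE) is asymptotically normal when the shadow rate is *observed*. Their Section 3.3 leaves two problems open. One is the limit theory when the shadow rate is latent. The other is estimation when the innovation distribution is unknown, for which they see no direct semiparametric method even under full observation. The second problem matters because the Gaussian MLE of a censored model is generally inconsistent under misspecification (Arabmazar and Schmidt, 1982). It has thus been unclear whether the estimated effects of a shadow rate are determined by the data, or by the distribution assumed for values that are never seen.

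We address both problems, for any number of variables and lags.

1. If the constrained variable responds to some observed lag, all slope coefficients are identified, and have an $n^{1/2}$-consistent and asymptotically normal estimator. No shape or smoothness restriction is placed on the innovation density (Theorem 3.1).
2. If that density is symmetric with finite Fisher information, and a support condition holds, a single estimator attains the semiparametric efficiency bound at every such density (Theorem 4.1).
3. Under Gaussianity, the MLE over the unrestricted parameter space is asymptotically normal at every stable parameter value, and likelihood ratio statistics are asymptotically chi-squared (Theorem 4.2).

The first result rests on an observable proxy for the shadow rate. After a run of unconstrained periods, the latent value differs from this proxy by exactly one innovation. Substituting the proxy gives equations whose errors are independent of the initial state. The proxy is also monotone in a scalar index of that state, which delivers global identification.

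For the second result, we compare short stretches of the data with stretches simulated from resampled residuals. We show that the resulting moment conditions exhaust the information in the model. Neither the innovation density nor the conditional distribution of the shadow rate has to be estimated.

Earlier distribution-free results for dynamic Tobit models concern cases in which the latent values have no coefficients of their own. When latent lags are absent, the estimator of Powell (1984) applies (de Jong and Herrera, 2011; Bykhovskaya and Duffy, 2025). When the latent process is linear, its coefficients can be learned from consecutive uncensored observations (Hu, 2002, for panels). Duffy and Mavroeidis (2026) prove nonparametric identification of nonlinear SVARs whose variables are fully observed. Forneron (2023) gives a general sieve simulation estimator for latent-variable models, taking identification as an assumption. Parametric censored linear autoregressions are studied by Zeger and Brookmeyer (1986), whose factorisation of the likelihood into blocks we use, and by Wang and Chan (2018).

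Several of our devices have antecedents. The trimming follows Powell (1986) and Honoré and Powell (1994), and the proxy is related to the substitution of realisations for expectations in McCallum (1976). Efficiency through a growing set of moments is due to Chamberlain (1987) and Newey (1988, 2004). Simulation from residuals appears in Brown and Mariano (1984) and Schick and Wefelmeyer (2004).

Our results are pointwise and asymptotic, and take the bound as known. We do not determine whether the efficiency bound is attainable without symmetry, and we do not study finite-sample performance.

Section 2 presents the model and the proxy. Section 3 treats identification and root-$n$ estimation, and Section 4 treats efficiency. Proofs are in the appendices.

*Notation.* $\iota_i$ is the $i$th unit vector and $\|\cdot\|$ the Euclidean norm. Weak convergence is written $\rightsquigarrow$. The constants $C<\infty$ and $\varrho\in(0,1)$ may depend on the true model and change between appearances. We set $\chi(x):=e^{-1/x}$ for $x>0$ and $\chi(x):=0$ otherwise. We also fix a smooth, odd, nondecreasing function $\varsigma$ with $\varsigma=1$ on $[1,\infty)$.

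## 2 Model

### 2.1 The partially observed CKSVAR

Let $z_t=(y_t,x_t')'\in\mathbb R^p$, with $y_t^+:=\max\{y_t,0\}$ and $y_t^-:=\min\{y_t,0\}$. Only $w_t:=(y_t^+,x_t')'$ is observed, for $1-k\le t\le n$. Stack the lags as
$$Z_t:=(z_t',\ldots,z_{t-k+1}')',\qquad s_t:=(w_t',\ldots,w_{t-k+1}')'.$$

A CKSVAR of order $k$ equates $\phi_0^+y_t^++\phi_0^-y_t^-+\Phi_0^xx_t$ to a structural shock plus an affine function of $k$ lags of $(y_t^+,y_t^-,x_t)$. It is coherent if the matrices $\Phi_0^\pm:=[\phi_0^\pm,\Phi_0^x]$ have nonzero determinants of the same sign. After premultiplication by $(\Phi_0^+)^{-1}$, the coefficient on $y_t^-$ in the first equation is $\det\Phi_0^-/\det\Phi_0^+>0$. Since $y_t^-$ is unobserved, we may rescale it to make this coefficient one. This gives the reduced form
$$z_t=c+As_{t-1}+\sum_{i=0}^k\gamma_iy_{t-i}^-+\varepsilon_t,\qquad \gamma_{0,1}=0. \tag{2.1}$$

We partition $\varepsilon_t=(u_t,v_t')'$ and $\gamma_i=(\gamma_{i,1},\gamma_{i,x}')'$. The first row of $A$ is $a'$, its $l$th row is $A_l$, and its last $p-1$ rows form $A_x$. The vector $\vartheta$ collects the free entries of $(A,\gamma_0,\ldots,\gamma_k)$, and $\theta:=(c',\vartheta')'$. Their true values are $\vartheta_0$ and $\theta_0$. Let $\mathcal F_t:=\sigma(z_j:j\le t)$ and $\mathcal G_t:=\sigma(w_j:j\le t)$.

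**Assumption DGP.**

1. $\{z_t\}_{t\in\mathbb Z}$ is stationary and satisfies (2.1), where $\{\varepsilon_t\}$ is i.i.d. and $\varepsilon_t$ is independent of $\mathcal F_{t-1}$.
2. $\mathbb E\|\varepsilon_t\|<\infty$, and $\varepsilon_t$ has a density $f$ that is bounded away from zero on compact sets.
3. Every solution of (2.1) with $c$ and $\varepsilon_t$ set to zero converges to zero.

We use two results of DMW, both valid under DGP.

- **(F1)** (Their Corollary 3.1.) The chain $\{Z_t\}$ is geometrically ergodic and geometrically $\beta$-mixing. Its stationary law $\pi$ is equivalent to Lebesgue measure. For $r\ge1$, $\pi$ has a finite $r$th moment if $\varepsilon_t$ does.
- **(F2)** (Their Lemma B.1.) The one-step map $\Lambda$ of the deterministic system satisfies $\|\Lambda^j(Z)\|\le C\varrho^j\|Z\|$.

**Example 2.1** (monetary policy). Let $y_t^+$ be the policy rate. The impact kink $\gamma_{0,x}$ is, up to sign, the coefficient from which Mavroeidis (2021) bounds the effects of policy. The lower bound is irrelevant if $\gamma_0=0$ and each other $\gamma_i$ equals the column of $A$ that multiplies $y_{t-i}^+$. The shadow rate has no lagged effects if $\gamma_1=\cdots=\gamma_k=0$. Both hypotheses are linear in $\vartheta$.

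**Example 2.2** (univariate). With $p=k=1$, the model is $y_t=c+ay_{t-1}^++\gamma_1y_{t-1}^-+u_t$. The censored and latent dynamic Tobit models are the cases $\gamma_1=0$ and $\gamma_1=a$.

### 2.2 A proxy for the shadow rate

Call date $t$ *clear* if $y_{t-1},\ldots,y_{t-k}$ are all positive. Let $D_t$ indicate this event, and let $\mathcal S$ be the corresponding open set of values of $s_{t-1}$. At a clear date the state is observed, since $Z_{t-1}=s_{t-1}$.

Here and in Section 3 we absorb $c$ into $\varepsilon_t$. Define
$$m_t:=a's_{t-1},\qquad q_t:=m_t-y_t^+.$$
At a clear date $y_t=m_t+u_t$, and so
$$y_t^-=q_t+u_t,\qquad q_t=\min\{m_t,-u_t\}. \tag{2.2}$$
Substituting into (2.1) gives
$$x_t=A_xs_{t-1}+\gamma_{0,x}q_t+(v_t+\gamma_{0,x}u_t). \tag{2.3}$$
If also $y_{t+1},\ldots,y_{t+j}>0$, where $1\le j\le k$, then
$$w_{t+j}=As_{t+j-1}+\gamma_jq_t+(\varepsilon_{t+j}+\gamma_ju_t). \tag{2.4}$$

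The errors in (2.3) and (2.4) are independent of $s_{t-1}$, so functions of $s_{t-1}$ are candidate instruments for $q_t$. The remaining difficulty is that (2.4) holds only on an event that depends on both the errors and the instruments.

## 3 Identification and root-$n$ estimation

### 3.1 Moment conditions

We remove the selection effect with weights that can be computed from the data, and that depend only on the innovations when evaluated at the true parameters.

Let $\Theta$ be a compact set of values of $\vartheta$, and $\mathcal K\subset\mathcal S$ a closed ball of positive radius. For $\vartheta\in\Theta$ and a date with $s_{t-1}\in\mathcal K$, compute $m_t$ and $q_t$ from $\vartheta$, and put
$$d_0:=x_t-A_xs_{t-1}-\gamma_{0,x}q_t,\qquad d_j:=w_{t+j}-As_{t+j-1}-\gamma_jq_t-r_j\iota_1\quad(1\le j\le k),$$
$$W_{-1}:=1+\varsigma(q_t+r_0),\qquad W_j:=W_{j-1}\,\chi(1-\|d_j\|^2)\quad(0\le j\le k).$$
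The entries of $d_0$ are indexed by $2,\ldots,p$.

The constants $r_j$ are chosen successively so that
$$r_0>1+\sup|m_t|,\qquad r_j>1+\sup\{|a's_{t+j-1}+\gamma_{j,1}q_t|:W_{j-1}>0\}. \tag{3.1}$$
The suprema run over $\vartheta\in\Theta$ and all data values with $s_{t-1}\in\mathcal K$. They are finite because $W_{j-1}>0$ confines $w_t,\ldots,w_{t+j-1}$ to a bounded set.

Each group of coefficients is assigned a bounded response $N_t$ and an instrument $\zeta_t$. In the table, $2\le l\le p$ and $1\le j\le k$.

| Coefficient | Response $N_t$ | Instrument $\zeta_t$ |
|---|---|---|
| $a$ | $\chi(-q_t-r_0)$ | $s_{t-1}$ |
| $A_l$ | $\chi(-q_t-r_0)\,\chi(w_{t,l}-A_ls_{t-1})$ | $s_{t-1}$ |
| $\gamma_{0,l}$ | $W_{-1}\,\chi(d_{0,l})$ | $m_t$ |
| $\gamma_{j,1}$ | $W_{j-1}\,\chi(d_{j,1})$ | $m_t$ |
| $\gamma_{j,l}$ | $W_{j-1}\,\chi(d_{j,1})\,\chi(d_{j,l})$ | $m_t$ |

To avoid overlap, we use the dates $t=1,k+2,2k+3,\ldots$ up to $n-k$. Let $Q_n(\vartheta)$ be the average over these dates of the stacked vector
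$$\mathbf 1\{s_{t-1}\in\mathcal K\}(\zeta_t-\bar\zeta)(N_t-\bar N), \tag{3.2}$$
where a bar denotes the average over those dates with $s_{t-1}\in\mathcal K$. There are as many moments as parameters. Let $\tilde\vartheta_n$ minimise $\|Q_n(\vartheta)\|$ over $\Theta$.

### 3.2 Limit theory

The next two results are proved in Appendix A.

**Theorem 3.1.** *Suppose DGP holds, $a\ne0$, and $\vartheta_0\in\operatorname{int}\Theta$. Then*
$$n^{1/2}(\tilde\vartheta_n-\vartheta_0)\rightsquigarrow N\big[0,\ (k+1)\dot Q^{-1}\Sigma(\dot Q^{-1})'\big].$$
*The matrices $\dot Q$ and $\Sigma$ are nonsingular. They are consistently estimated by the Jacobian of $Q_n$ and the sample second moment matrix of (3.2), both evaluated at $\tilde\vartheta_n$.*

Wald tests of the hypotheses in Example 2.1 are therefore valid without knowledge of $f$. To recover the whole innovation distribution, we strengthen the condition $a\neq0$.

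**Assumption REL.** $\sup_{s\in\mathcal S}a's=\infty$.

REL holds if the first equation has a nonzero coefficient on any lag of $x_t$, or a positive coefficient on any lag of $y_t^+$. Interest rate smoothing is enough.

**Corollary 3.1.** *Among models that satisfy DGP with $a\neq0$, the law of $\{w_t\}$ determines $\vartheta$. Under REL it also determines the law of $c+\varepsilon_t$.*

*Remark 3.1.* (i). The condition $a\ne0$ cannot be dropped. If $p\ge2$ and the first equation contains no lags, then $y_t=u_t$. The term $\gamma_{0,x}y_t^-$ can then be absorbed into $v_t$, and the kink is unidentified.

(ii). Suppose REL holds and the variances are finite. Then the reduced-form covariance matrix is identified, so structural identification arguments based on this matrix and $\vartheta$ do not need Gaussianity. If the structural shocks are independent with unit variances, and at most one is Gaussian, then $\Phi_0^+$ is identified up to a signed permutation of its rows (Comon, 1994).

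(iii). The trimming in (3.1) is severe. The purposes of $\tilde\vartheta_n$ are to establish the attainable rate and to initialise the estimator of the next section.

## 4 Efficient estimation

### 4.1 The efficiency bound

A very negative $u_t$ is observed directly only when the conditional location of $y_t$ is very high. The left tail of $f$ is thus learned from rare events, as in the problems studied by Khan and Tamer (2010). Under symmetry it can be learned from the right tail instead. We now restore the intercept $c$, as the centre of symmetry.

**Assumption SYM.** $f(e)=f(-e)$ and $\mathbb E\|\varepsilon_t\|^2<\infty$. The function $f^{1/2}$ is weakly differentiable, with $\int(1+\|e\|^2)\|\nabla f^{1/2}(e)\|^2\,de<\infty$.

Let $\mathcal H$ be the Hilbert space of square-integrable, $\mathcal G_1$-measurable variables $\psi_1$ with $\mathbb E[\psi_1\mid\mathcal G_0]=0$. Its inner product is $\langle\psi,\psi^*\rangle:=\mathbb E\psi_1\psi_1^*$. Shifting $\psi_1$ in time gives a stationary martingale difference sequence $\{\psi_t\}$.

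For a square-integrable $\mathcal F_t$-martingale difference $\xi_t=\xi(Z_{t-1},z_t)$, define
$$(\Pi\xi)_t:=\sum_{j\le t}\big(\mathbb E[\xi_j\mid\mathcal G_t]-\mathbb E[\xi_j\mid\mathcal G_{t-1}]\big). \tag{4.1}$$
By Lemma B.1, this sum has finitely many nonzero terms and $\Pi$ is a contraction into $\mathcal H$.

Let $\ell$ be the image under $\Pi$ of the score for $\theta$ in the model with $z_t$ observed. Let $\mathcal L$ be the space of even, mean-zero functions in $L^2(f)$, and define $B:\mathcal L\to\mathcal H$ by $Bh:=\Pi[h(\varepsilon)]$. The *efficient score* $\tilde\ell$ is the entrywise projection of $\ell$ on $(B\mathcal L)^\perp$. The *efficient information* is $\tilde{\mathcal I}:=\mathbb E\tilde\ell_1\tilde\ell_1'$.

Call $h\in\mathcal L$ *admissible* if it is smooth and bounded, with bounded gradient. Such functions are dense in $\mathcal L$. Let $P_{n,\delta,h}$ be the law of the observed sample when $Z_0\sim\pi$ and later values are generated with parameter $\theta_0+n^{-1/2}\delta$ and density $(1+n^{-1/2}h)f$.

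**Definition 4.1.** An estimator $T_n$ is *regular* if $n^{1/2}(T_n-\theta_0)-\delta$ has the same limit law under $P_{n,\delta,h}$ for all $\delta$ and all admissible $h$.

**Proposition 4.1.** *Suppose DGP, REL and SYM hold. Then $\tilde{\mathcal I}$ is positive definite. The limit law of any regular estimator is the convolution of $N[0,\tilde{\mathcal I}^{-1}]$ with another probability distribution.*

The proof is in Appendix B.

### 4.2 An efficient estimator

Let $\Theta^c$ be a compact set of values of $c$. Lemma A.1 extends $\tilde\vartheta_n$ to an $n^{1/2}$-consistent estimator of $\theta\in\Theta^c\times\Theta$. Round each entry of that estimator to the nearest multiple of $n^{-1/2}$, and call the result $\bar\theta$.

*Residuals.* Put $\hat\varepsilon_t(\theta):=w_t-c-As_{t-1}$, with first entry $\hat u_t(\theta)$, and
$$\sigma_t(\theta):=D_t\,\chi(c_1+a's_{t-1}-1),\qquad \omega_t(\theta):=\sigma_t(\theta)\{1+\varsigma[\hat u_t(\theta)]\}.$$
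Evaluate these at $\theta_0$. If $\sigma_t>0$ and $y_t\le0$, then $u_t\le\hat u_t<-1$. Hence $\omega_t=\sigma_t\{1+\varsigma(u_t)\}$, and $\hat\varepsilon_t=\varepsilon_t$ whenever $\omega_t>0$. Since $\varsigma$ is odd and $f$ is even, every bounded $H$ satisfies
$$\mathbb E\Big[\omega_t\,\frac{H(\hat\varepsilon_t)+H(-\hat\varepsilon_t)}2\Big]=\nu\,\mathbb EH(\varepsilon_t),\qquad \nu:=\mathbb E\sigma_t. \tag{4.2}$$
REL and (F1) give $\nu>0$. So the weighted residuals, with random signs, reproduce the full innovation law.

*Moments.* Let $Y_t^L:=(s_{t-1},w_t,\ldots,w_{t+L-1})$. Let $Y^L_\theta(s;e_1,\ldots,e_L)$ be the same vector simulated from (2.1), starting at $s\in\mathcal S$, with parameter $\theta$ and innovations $e_1,\ldots,e_L$.

Let $g_1,g_2,\ldots$ list the functions $\cos(b'Y^L)$ and $\sin(b'Y^L)$, for all $L\ge1$ and all rational vectors $b$. Allowing repetitions, we arrange that $g_j$ has horizon $L_j\le j$ and frequency $\|b_j\|\le j$. With $L=L_j$, define
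$$K_{j,\theta}(t,i_1,\ldots,i_L):=D_t\prod_{l=1}^L\omega_{i_l}(\theta)\Big\{g_j(Y_t^L)-2^{-L}\sum_{\pm}g_j\big[Y_\theta^L(s_{t-1};\pm\hat\varepsilon_{i_1}(\theta),\ldots,\pm\hat\varepsilon_{i_L}(\theta))\big]\Big\}, \tag{4.3}$$
where the sum is over all $2^L$ choices of sign.

For an integer $J$, let $M_n(\theta)\in\mathbb R^J$ have as its $j$th entry the average of (4.3) over all indices in $\{1,\ldots,n-J\}$.

*Weighting.* Let $\hat G$ have $i$th column $n^{1/2}[M_n(\bar\theta)-M_n(\bar\theta+n^{-1/2}\iota_i)]$.

To form the $j$th entry of $\hat\varphi_t\in\mathbb R^J$, hold one index of $K_{j,\bar\theta}$ at $t$, average over the other indices, and sum over the $L_j+1$ choices of the held index. Put
$$\hat V:=\frac1n\sum_{|t-t'|<J}\hat\varphi_t\hat\varphi_{t'}',\qquad \hat\lambda:=(\hat V+J^{-1}I_J)^{-1}\hat G.$$
The estimator is
$$\hat\theta_n:=\bar\theta+(\hat\lambda'\hat G)^{-1}\hat\lambda'M_n(\bar\theta). \tag{4.4}$$

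**Theorem 4.1.** *Suppose DGP, REL and SYM hold, and $\theta_0\in\operatorname{int}(\Theta^c\times\Theta)$. Let $J=J_n\to\infty$ with $J_n=o(\log n)$. Then*
$$n^{1/2}(\hat\theta_n-\theta_0)=\tilde{\mathcal I}^{-1}n^{-1/2}\sum_{t=1}^n\tilde\ell_t+o_p(1)\rightsquigarrow N[0,\tilde{\mathcal I}^{-1}].$$
*The estimator is regular, and $\hat\lambda'\hat G\overset p\to\tilde{\mathcal I}$.*

The proof is in Appendix C. The choice of $J_n$ does not depend on $\theta_0$ or $f$.

### 4.3 Gaussian maximum likelihood

We finally consider the estimator used in applications. Let $\alpha$ collect $\theta$ and the free entries of a covariance matrix $\Omega$. Let $L_n(\alpha)$ be the loglikelihood of the observations from the first clear date $t_0\ge1$ onwards, conditional on $s_{t_0-1}$, when $\varepsilon_t\sim N[0,\Omega]$. The latent values are integrated out.

Let $\hat\alpha_n$ maximise $L_n$ over all $\theta$ and all positive definite $\Omega$. Neither compactness nor stability is imposed in this maximisation.

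**Theorem 4.2.** *Suppose DGP holds with $\varepsilon_t\sim N[0,\Omega_0]$. Then $\hat\alpha_n$ exists with probability tending to one, and*
$$n^{1/2}(\hat\alpha_n-\alpha_0)\rightsquigarrow N[0,\mathcal I^{-1}],$$
*where $\mathcal I=-\operatorname{plim}n^{-1}\nabla^2L_n(\hat\alpha_n)$ is positive definite. If $\alpha_0$ satisfies $r$ continuously differentiable restrictions whose Jacobian has rank $r$ at $\alpha_0$, their likelihood ratio statistic converges weakly to a chi-squared law with $r$ degrees of freedom.*

The proof is in Appendix D.

*Remark 4.1.* Theorem 4.2 does not require $a\neq0$. In the case described in Remark 3.1(i), the MLE of the kink is therefore consistent only by virtue of the distributional assumption.

## 5 Conclusion

The reduced-form effects of an unobserved shadow rate can be learned at the parametric rate without specifying the distribution of the shocks. Predictable variation in the distance from the bound takes the place of the distributional assumption. Under symmetry, simulation from residuals extracts all the available information. Together with the stability criteria of DMW, these results give a limit theory for the CKSVAR in the partially observed form in which it is applied.

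## Appendix A. Root-$n$ estimation

*Proof of Theorem 3.1.* Fix a date with $s_{t-1}\in\mathcal K$. Using the true coefficients, put
$$\bar d_0:=v_t+\gamma_{0,x}u_t,\qquad \bar d_j:=\varepsilon_{t+j}+\gamma_ju_t-r_j\iota_1.$$
The vector $(u_t,\bar d_0,\ldots,\bar d_k)$ is an invertible affine function of $(\varepsilon_t,\ldots,\varepsilon_{t+k})$. It is therefore independent of $\mathcal F_{t-1}$ and has a positive density.

**(i) The weights.** We claim that if $A,\gamma_0,\ldots,\gamma_j$ take their true values, then
$$W_j=\{1+\varsigma(r_0-u_t)\}\prod_{i=0}^j\chi(1-\|\bar d_i\|^2),\qquad W_j>0\implies y_{t+1},\ldots,y_{t+j}>0. \tag{A.1}$$
For $j=-1$, use (2.2): if $-u_t>m_t$, then $q_t+r_0$ and $r_0-u_t$ both exceed one. For $j=0$, use (2.3).

Now let $j\ge1$ and $W_{j-1}>0$. By induction, the only latent lag entering the equation for $z_{t+j}$ is $y_t^-=q_t+u_t$. If $y_{t+j}>0$, then $d_j=\bar d_j$. Otherwise (3.1) gives
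$$\bar d_{j,1}=y_{t+j}+d_{j,1}\le d_{j,1}<-1, \tag{A.2}$$
and both expressions for $W_j$ vanish. This proves the claim.

**(ii) The responses.** Order the coefficient groups as $a,A_2,\ldots,A_p$, followed by the free entries of $\gamma_0,\gamma_1,\ldots,\gamma_k$ in turn. Each moment involves only its own group and earlier ones.

Suppose that all groups before a given one take their true values, and that the given one has error $\delta$. Then its response is
$$N_t=H\,\chi(\eta-\delta'X), \tag{A.3}$$
with the following choices, where the weights are given by (A.1).

| Coefficient | $H$ | $\eta$ | $X$ |
|---|---|---|---|
| $a$ | $1$ | $u_t-r_0$ | $s_{t-1}$ |
| $A_l$ | $\chi(u_t-r_0)$ | $\varepsilon_{t,l}$ | $s_{t-1}$ |
| $\gamma_{0,l}$ | $W_{-1}$ | $\bar d_{0,l}$ | $\min\{m_t,-u_t\}$ |
| $\gamma_{j,1}$ | $W_{j-1}$ | $\bar d_{j,1}$ | $\min\{m_t,-u_t\}$ |
| $\gamma_{j,l}$ | $W_{j-1}\chi(\bar d_{j,1})$ | $\bar d_{j,l}$ | $\min\{m_t,-u_t\}$ |

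In the first two rows, both sides of (A.3) vanish when $y_t\le0$, by the choice of $r_0$. They agree when $y_t>0$, by (2.1). The third row is (2.3). In the last two rows we may take $W_{j-1}>0$. Both sides then vanish when $y_{t+j}\le0$, as in (A.2), because (3.1) covers every $\vartheta\in\Theta$. They agree otherwise, by (2.4).

In every row, $(H,\eta,u_t)$ is independent of $\mathcal F_{t-1}$, and $\eta$ has full support on the event $\{H>0\}$. In the last three rows, $\eta$ also has full support on $\{H>0,\ u_t<-m\}$, and this event has positive probability for every $m$.

**(iii) Monotonicity.** Let $Q(\vartheta)$ stack the vectors $\mathbb P\{s_{t-1}\in\mathcal K\}\operatorname{cov}(\zeta_t,N_t)$. In this step all covariances are conditional on $s_{t-1}\in\mathcal K$. By (F1), $\operatorname{var}(s_{t-1})$ is positive definite. Since $a\ne0$, $m_t$ is nondegenerate.

In the first two rows, $\mathbb E[N_t\mid s_{t-1}]=\Psi(\delta's_{t-1})$, where $\Psi(x):=\mathbb EH\chi(\eta-x)$ has a strictly negative derivative. Hence
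$$\delta'\operatorname{cov}(s_{t-1},N_t)=\operatorname{cov}[\delta's_{t-1},\Psi(\delta's_{t-1})]<0\qquad(\delta\ne0).$$
The derivative of $\operatorname{cov}(s_{t-1},N_t)$ at $\delta=0$ is $\Psi'(0)\operatorname{var}(s_{t-1})$, which is nonsingular.

In the other rows, $\mathbb E[N_t\mid s_{t-1}]=\Psi_\delta(m_t)$, where
$$\Psi_\delta'(m)=-\delta\,\mathbb E\big[H\chi'(\eta-\delta m)\mathbf 1\{u_t<-m\}\big].$$
The expectation is strictly positive, so $\operatorname{cov}(m_t,N_t)\neq0$ for $\delta\ne0$. The derivative of this covariance at $\delta=0$ is $-\operatorname{cov}[m_t,\Upsilon(m_t)]$, where
$$\Upsilon(m):=\mathbb E[H\chi'(\eta)\min\{m,-u_t\}].$$
Since $\Upsilon$ is strictly increasing, this derivative is nonzero.

All the covariances vanish at $\delta=0$. By induction along the ordering, $\vartheta_0$ is the only zero of $Q$ in $\Theta$. The Jacobian $\dot Q$ of $Q$ at $\vartheta_0$ is block triangular with nonsingular diagonal blocks.

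**(iv) Limit distribution.** On $\{s_{t-1}\in\mathcal K\}$, the responses and instruments are bounded and smooth in $\vartheta$. Their derivatives are bounded on $\Theta$ by $C(1+\sum_{j=0}^k\|w_{t+j}\|)$, which is integrable. The subsampled process is ergodic by (F1). Hence $Q_n$ and its Jacobian converge uniformly to $Q$ and its Jacobian, and $\tilde\vartheta_n$ is consistent.

At $\vartheta_0$, replace $\bar\zeta$ and $\bar N$ in (3.2) by their population values. By (A.3), the resulting terms are bounded, stationary martingale differences along the selected dates. Let $\Sigma$ be their variance. The replacement changes $Q_n(\vartheta_0)$ by a product of two centring errors, which is $o_p(n^{-1/2})$. The martingale central limit theorem and a mean value expansion give the stated limit. The variance estimators are consistent by the uniform ergodic theorem.

It remains to show that $\Sigma$ is nonsingular. Given $s_{t-1}\in\mathcal K$, the true responses are independent of $s_{t-1}$. It therefore suffices that they and the constant function are linearly independent.

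Consider a vanishing linear combination. For $j\ge1$, the response for $\gamma_{j,l}$ depends on $\bar d_{j,l}$ ($1\le l\le p$), and no earlier response does. Working backwards, these responses have zero coefficients. On $\{u_t<r_0\}$ the responses for $A$ vanish, so the same reasoning eliminates the responses for $\gamma_0$. Finally, the functions $1$, $\chi(u_t-r_0)$ and $\chi(u_t-r_0)\chi(\varepsilon_{t,l})$, $l\ge2$, are linearly independent. ∎

*Proof of Corollary 3.1.* Given two models with the same observed law, choose $\Theta$ to contain both slope vectors in its interior. Then $\tilde\vartheta_n$ converges to each of them, so they coincide.

For almost every $s\in\mathcal S$, the conditional law of $w_t-As$ given $s_{t-1}=s$ agrees on $\{e:e_1>-a's\}$ with the law of the innovation, intercept included. Under REL these half-spaces exhaust $\mathbb R^p$. ∎

Now restore $c$. Fix $r>1+\sup_{\Theta^c}|c_1|$, and append to $Q_n$ the sample averages of
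$$D_t\,\chi(m_t-r)\,\varsigma(y_t^+-m_t-c_1),\qquad D_t\,\varsigma(d_{0,l}-c_l-\gamma_{0,l}c_1)\quad(2\le l\le p). \tag{A.4}$$

**Lemma A.1.** *Suppose DGP, REL and SYM hold, and $\theta_0\in\operatorname{int}(\Theta^c\times\Theta)$. The enlarged system of population moments has a unique zero at $\theta_0$, with nonsingular Jacobian. The minimiser of the norm of its sample counterpart is $n^{1/2}$-consistent.*

*Proof.* Place $c_1,\ldots,c_p$ last in the ordering. Suppose again that earlier parameters are correct and that the current one has error $\delta$. The functions in (A.4) then equal
$$D_t\,\chi(m_t-r)\,\varsigma(u_t-\delta),\qquad D_t\,\varsigma(\varepsilon_{t,l}+\gamma_{0,l}u_t-\delta).$$
For the first of these, note that if $m_t>r$ and $y_t\le0$, the argument of $\varsigma$ is below $-1$ in both expressions.

By symmetry, these functions have zero conditional mean at $\delta=0$. By REL and the positivity of $f$, their means have strictly negative derivatives in $\delta$. The expansion in step (iv) above now applies. ∎

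## Appendix B. The efficiency bound

The clear dates divide time into *blocks*. Let $\tau:=\min\{j\ge1:D_{1+j}=1\}$. When $D_1=1$, the block starting at date 1 comprises dates $1,\ldots,\tau$, and its data are $Y_1^\tau$. Kac's formula states that for any stationary, nonnegative functional $X_t$ of the process,
$$\mathbb EX_1=\mathbb E\Big[D_1\sum_{t=1}^\tau X_t\Big]. \tag{B.1}$$

**Lemma B.1.** *Suppose DGP holds, and $\xi_t=\xi(Z_{t-1},z_t)$ is a square-integrable $\mathcal F_t$-martingale difference. Then:*

1. *$\Pi\xi\in\mathcal H$, and $\|\Pi\xi\|_2\le\|\xi_1\|_2$;*
2. *on $\{D_1=1\}$, $\sum_{t=1}^L(\Pi\xi)_t=\mathbb E[\sum_{t=1}^L\xi_t\mid\mathcal G_L]$ for every $L$;*
3. *the conditional law of $n^{-1/2}\sum_{t=1}^n[\xi_t-(\Pi\xi)_t]$ given $\mathcal G_\infty$ converges weakly, in probability, to $N[0,\|\xi_1\|_2^2-\|\Pi\xi\|_2^2]$.*

*Proof.* At a clear date $t$, the path $(z_j)_{j\ge t}$ is conditionally independent of $\mathcal F_{t-1}$ given the observed vector $s_{t-1}$. So, given the data, the latent values in different blocks are independent, and their law in each block depends only on the data of that block.

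It follows that the terms in (4.1) vanish when $j$ precedes the block containing $t$. The starting date of that block is $\mathcal G_{t-1}$-measurable. Claim 2 follows by telescoping, since $\mathbb E[\xi_j\mid\mathcal G_{j-1}]=0$.

The martingale $D_1\mathbb E[\sum_{t=1}^{\tau\wedge L}\xi_t\mid\mathcal G_L]$ has increments $D_1\mathbf 1\{t\le\tau\}(\Pi\xi)_t$. Its second moment is at most $\mathbb E[D_1\sum_{t=1}^\tau\xi_t^2]$. Two applications of (B.1) give claim 1.

Given $\mathcal G_\infty$, the block sums of $\xi-\Pi\xi$ are independent and centred. By the same calculation,
$$\mathbb E\Big[D_1\Big(\sum_{t=1}^\tau[\xi_t-(\Pi\xi)_t]\Big)^2\Big]=\|\xi_1\|_2^2-\|\Pi\xi\|_2^2.$$
The ergodic theorem gives convergence of the normalised conditional variance, and the conditional Lindeberg condition, almost surely. The two incomplete blocks contribute $O_p(1)$ by stationarity. This proves claim 3. ∎

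**Lemma B.2.** *Suppose DGP and SYM hold, and $h$ is admissible. Consider the transition density of $z_1$ given $Z_0$ under the parameter $\theta$ and the innovation density $(1+bh)f$. It is differentiable in quadratic mean, with $Z_0\sim\pi$, at $(\theta,b)=(\theta_0,0)$. The score for $b$ is $h(\varepsilon_1)$.*

*Proof.* Since $\gamma_{0,1}=0$, the map from $z_1$ to its residual preserves Lebesgue measure. Let $e$ be the residual at $\theta_0$. The residual at $\theta_0+\delta$ is $T_\delta e=e-X(e)\delta$, where $\|X(e)\|\le C(1+\|Z_0\|+\|e\|)$.

Given $Z_0$, the map $T_\delta$ shifts $e_1$ by a constant and the other entries by a function of $e_1$. It therefore preserves Lebesgue measure. For smooth $R$,
$$R(T_\delta e)-R(e)=-\int_0^1\nabla R(T_{x\delta}e)'X(e)\delta\,dx.$$
For small $\delta$, we also have $\|X(e)\|\le C(1+\|Z_0\|+\|T_{x\delta}e\|)$. Since $\pi$ has a second moment, the norm of $R\circ T_\delta-R$ in $L^2(\pi\otimes\mathrm{Leb})$ is at most $C\|\delta\|\,\|(1+\|\cdot\|)\nabla R\|_{L^2}$.

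Differentiability is clear for smooth, compactly supported $R$. Under SYM, such functions approximate $f^{1/2}$ in $L^2$ and in this weighted gradient norm. The bound therefore extends differentiability to $R=f^{1/2}$. The factor $(1+bh)^{1/2}$ is smooth with bounded first derivatives, and the product rule completes the proof. ∎

For a bounded function $\varphi_t=\varphi(Y_t^L)$, define $\mathcal P\varphi\in\mathcal H$ by
$$(\mathcal P\varphi)_t:=\sum_{j=t-L+1}^t\big(\mathbb E[\varphi_j\mid\mathcal G_t]-\mathbb E[\varphi_j\mid\mathcal G_{t-1}]\big).$$
By stationarity,
$$\langle\mathcal P\varphi,\psi\rangle=\mathbb E[\varphi_1(\psi_1+\cdots+\psi_L)]\qquad(\psi\in\mathcal H). \tag{B.2}$$
If $\mathbb E[\varphi_t\mid\mathcal G_{t-1}]=0$, telescoping gives
$$\Big|\sum_{t=1}^n[\varphi_t-(\mathcal P\varphi)_t]\Big|\le4L^2\sup|\varphi|,\qquad\text{and hence}\qquad \|\mathcal P\varphi\|_2^2=\sum_{|i|<L}\mathbb E\varphi_0\varphi_i. \tag{B.3}$$

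Let $P^L_{\theta,h}$ be the law of $Y_1^L$ when $Z_0\sim\pi$, the parameter is $\theta$, and the innovation density is $(1+h)f$. The *first-order projections* of a function of $r$ independent arguments are its $r$ centred conditional expectations given one argument.

**Lemma B.3.** *Suppose DGP and SYM hold. Let $K_\theta$ be a uniformly bounded function of $r$ copies of $Y_1^L$, continuous in $\theta$. Suppose that $\int K_\theta\,d(P^L_{\theta,h})^{\otimes r}=0$ for all $\theta$ near $\theta_0$ and all small admissible $h$. Let $\varphi$ be the sum of the first-order projections of $K_{\theta_0}$, and suppose that $\varphi_1=0$ when $D_1=0$. Then*
$$\nabla_\theta\int K_\theta\,d(P^L_{\theta_0,0})^{\otimes r}\Big|_{\theta_0}=-\langle\mathcal P\varphi,\ell\rangle,\qquad \mathcal P\varphi\perp B\mathcal L.$$

*Proof.* Let $\xi_t$ be the complete-data score for $\theta$. By Lemma B.2, the law of $(Z_0,z_1,\ldots,z_L)$ is differentiable in total variation, with score $\xi_1+\cdots+\xi_L$. Bounded convergence then gives
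$$0=\int K_{\theta_0+\delta}\,d(P^L_{\theta_0,0})^{\otimes r}+\delta'\mathbb E\Big[\varphi_1\sum_{t=1}^L\xi_t\Big]+o(\|\delta\|).$$
By Lemma B.1 and (B.2), the expectation equals $\langle\mathcal P\varphi,\ell\rangle$. Perturbing $f$ instead gives $\langle\mathcal P\varphi,Bh\rangle=0$ for admissible $h$, and hence for all $h\in\mathcal L$. ∎

*Proof of Proposition 4.1.* Choose $\Theta^c\times\Theta$ with $\theta_0$ in its interior. Apply Lemma B.3, with $r=1$ and $L=k+1$, to the functions (A.4) and to
$$\mathbf 1\{s_0\in\mathcal K\}\big(\zeta_1-\mathbb E[\zeta_1\mid s_0\in\mathcal K]\big)N_1.$$
Appendix A shows that these have mean zero under $P^L_{\theta,h}$ when evaluated at $\theta$. Stack them as $\varphi$. Their Jacobian is $-\mathbb E(\mathcal P\varphi)_1\ell_1'=-\mathbb E(\mathcal P\varphi)_1\tilde\ell_1'$, and it is nonsingular by Lemma A.1. So the entries of $\tilde\ell$ are linearly independent, and $\tilde{\mathcal I}$ is positive definite.

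We next prove local asymptotic normality (cf. Le Cam and Yang, 1988). Put $\xi_t^*:=\delta'\xi_t+h(\varepsilon_t)$. For a stationary ergodic Markov chain, differentiability in quadratic mean of the transition density implies local asymptotic normality (Roussas, 1972, Ch. 2). That is, the complete-data likelihood ratio $R_n$ satisfies
$$\log R_n=n^{-1/2}\sum_{t=1}^n\xi_t^*-\tfrac12\|\xi_1^*\|_2^2+o_p(1).$$
Both $R_n$ and its weak limit have mean one, so $\{R_n\}$ is uniformly integrable.

The observed likelihood ratio is the conditional expectation of $R_n$ given the sample. The sum $\sum_{t\le n}(\Pi\xi^*)_t$ differs from a function of the sample by $O_p(1)$. Lemma B.1(3) and uniform integrability therefore give
$$\log\frac{dP_{n,\delta,h}}{dP_{n,0,0}}=n^{-1/2}\sum_{t=1}^n(\delta'\ell+Bh)_t-\tfrac12\|\delta'\ell+Bh\|_2^2+o_p(1). \tag{B.4}$$
Finally, $\delta=\tilde{\mathcal I}^{-1}\langle\tilde\ell,\delta'\ell+Bh\rangle$, and $\tilde\ell$ lies in the closed span of the scores in (B.4). The conclusion follows from the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2). ∎

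## Appendix C. The efficient estimator

The assumptions of Theorem 4.1 hold throughout. Regard $K_{j,\theta}$ as a function of $L_j+1$ independent copies of $Y_1^{L_j}$, drawn from the true law. Let $\mu_j(\theta)$ be its mean, and $\varphi_{j,\theta}$ the sum of its first-order projections. Put $\psi_j:=\mathcal P\varphi_{j,\theta_0}$.

Identity (4.2) holds under any parameter and any symmetric density, when the residuals and weights are evaluated at that parameter. Hence $K_{j,\theta}$ has mean zero under independent draws from $P^{L_j}_{\theta,h}$.

### C.1 The moments exhaust the information

**Lemma C.1.** *The closed linear span of $\{\psi_j\}_{j\ge1}$ is $(B\mathcal L)^\perp$.*

*Proof.* **(i) A projection.** Define $T:\mathcal L\to\mathcal H$ by
$$(Th)_t:=\nu^{-1}\omega_t(\theta_0)h(\varepsilon_t).$$
This variable is observed, and has mean zero given $\mathcal F_{t-1}$. The operator $T$ is bounded because $\omega_t\le2$.

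For $h,h^*\in\mathcal L$, the product $hh^*$ is even. Lemma B.1(2) and symmetry give
$$\langle Th,Bh^*\rangle=\nu^{-1}\mathbb E[\omega_1h(\varepsilon_1)h^*(\varepsilon_1)]=\mathbb E[h(\varepsilon_1)h^*(\varepsilon_1)].$$
Thus $B^*T$ is the identity on $\mathcal L$, where $B^*$ is the adjoint of $B$. It follows that $I-TB^*$ is a bounded, possibly oblique, projection of $\mathcal H$ onto $\ker B^*=(B\mathcal L)^\perp$.

**(ii) The influence functions.** Write $g=g_j(Y_1^L)$ with $L=L_j$. Let $h_j\in\mathcal L$ be the centred even part of
$$e\mapsto\sum_{l=1}^L\mathbb E[D_1g\mid\varepsilon_l=e].$$
For $h\in\mathcal L$, Lemma B.1(2) and (B.2) give
$$\mathbb E[h_j(\varepsilon_1)h(\varepsilon_1)]=\mathbb E\Big[D_1g\sum_{l=1}^Lh(\varepsilon_l)\Big]=\langle\mathcal P(Dg),Bh\rangle.$$
Hence $h_j=B^*\mathcal P(Dg)$.

By (4.2), the projection of $K_{j,\theta_0}$ on its first argument is $\nu^LD_1(g-\mathbb E[g\mid s_0])$. Its other $L$ projections sum to $-\nu^LTh_j$. So $\varphi_{j,\theta_0}$ vanishes when $D_1=0$, has mean zero given $\mathcal G_0$, and satisfies
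$$\psi_j=\nu^{L_j}(I-TB^*)\mathcal P(Dg_j).$$
By step (i), it now suffices to show that the $\mathcal P(Dg_j)$ have dense span in $\mathcal H$.

**(iii) Density.** Let $\psi\in\mathcal H$ be orthogonal to every $\mathcal P(Dg_j)$. In this step, subscripts on $\psi$ denote dates. By (B.2) and the uniqueness of Fourier transforms,
$$D_1\mathbb E[\psi_1+\cdots+\psi_L\mid Y_1^L]=0\qquad\text{for every }L.$$
On $\{D_1=1\}$, $w_L$ is conditionally independent of $\mathcal G_{L-1}$ given $Y_1^{L-1}$. The first $L-1$ terms may therefore be conditioned on $Y_1^{L-1}$ instead. Subtracting the identity for $L-1$ gives $D_1\mathbb E[\psi_L\mid Y_1^L]=0$.

By stationarity and martingale convergence, $\|\psi_L-\mathbb E[\psi_L\mid Y_1^L]\|_2\to0$ as $L\to\infty$. Hence $\mathbb E[D_1\psi_L^2]\to0$. By ergodicity, the Cesàro limit of this sequence is $\mathbb ED_1\cdot\|\psi\|_2^2$. So $\psi=0$. ∎

### C.2 Expansions

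Since $J=o(\log n)$, we have $C^J=n^{o(1)}$. The next lemma is a version of the argument of Yoshihara (1976) that allows the order of the kernel to grow.

**Lemma C.2.** *Let $Y_t$ be a function, the same for all $t$, of $(Z_{t-2J},\ldots,Z_{t+2J})$. Let $K$ be a kernel of order $r\le2J+1$ with $|K|\le C^J$. Under independent draws of $Y_0$, let it have mean $\mu$ and summed first-order projections $\varphi$. Then*
$$\Big\|n^{-r}\sum_{t_1,\ldots,t_r=1}^nK(Y_{t_1},\ldots,Y_{t_r})-\mu-\frac1n\sum_{t=1}^n\varphi(Y_t)\Big\|_2\le n^{-1+o(1)}.$$
*Moreover, every centred $\varphi$ with $|\varphi|\le C^J$ satisfies*
$$\Big\|n^{-1/2}\sum_{t=1}^n\varphi(Y_t)\Big\|_2\le n^{o(1)}\big(\|\varphi(Y_0)\|_2+n^{-1}\big).$$
*Both bounds are uniform in $K$ and $\varphi$.*

*Proof.* Call two indices *close* if they differ by at most $b:=\lceil\log^2n\rceil$. Split any $2r$ indices into clusters separated by gaps larger than $b$. By (F1), the joint law of the clusters is within $Cr\varrho^{b/2}$ in total variation of the product of their laws. This error is smaller than any power of $n$. The second bound follows by treating close and distant pairs separately.

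For the first bound, subtract $\mu$ and the first-order projections from $K$. The remaining kernel is bounded by $n^{o(1)}$, and has zero mean and zero first-order projections. Expand the second moment of its average as an average over $2r$ indices.

The fraction of index tuples with two or more close pairs is at most $(2r)^4(3b/n)^2$. For any other tuple, replace the joint law by the product over clusters. The expectation then vanishes. If no close pair links the two kernel factors, they are independent and at least one has mean zero. If a close pair links them, integrating out the other arguments of either factor gives zero. ∎

Let $\psi:=(\psi_1,\ldots,\psi_J)'$, and write $\psi(t)$ for its value at date $t$. Put
$$G:=\mathbb E\,\psi(1)\ell_1'=\mathbb E\,\psi(1)\tilde\ell_1',\qquad V:=\mathbb E\,\psi(1)\psi(1)'.$$

**Lemma C.3.** *For every deterministic sequence $\theta_n=\theta_0+O(n^{-1/2})$,*
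$$n^{1/2}M_n(\theta_n)=n^{-1/2}\sum_{t=1}^n\psi(t)-Gn^{1/2}(\theta_n-\theta_0)+O_p(n^{-1/7}). \tag{C.1}$$
*If $\hat V$ is computed at $\theta_n$, then $\hat V=V+O_p(n^{-1/7})$.*

*Proof.* Fix $j\le J$ and write $\delta=\theta-\theta_0$. Let $R$ be one plus the sum of the norms of the arguments of $K_{j,\theta}$, so that $\mathbb ER^2\le CJ^2$.

Near $\theta_0$, induction on the recursion (2.1) shows that each simulated path is bounded by $C^JR$ and is $C^JR$-Lipschitz in $\theta$. Hence $|K_{j,\theta}|\le C^J$, $K_{j,\theta}$ is $C^JR$-Lipschitz in $\theta$, and
$$\|\varphi_{j,\theta}-\varphi_{j,\theta_0}\|_2\le C^J\|\delta\|. \tag{C.2}$$

We next expand $\mu_j$. Write $K_{j,\theta}=\mathcal W_\theta H_\theta$, where $H_\theta$ is the term in braces in (4.3). The weight $\mathcal W_\theta$ is smooth, with second derivatives bounded by $C^JR^2$. Thus
$$K_{j,\theta}-K_{j,\theta_0}=\delta'\nabla\mathcal W_{\theta_0}\,H_{\theta_0}+\mathcal W_{\theta_0}(H_\theta-H_{\theta_0})+O(C^JR^2\|\delta\|^2).$$

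Fix a choice of signs, and let $y_1^\circ,\ldots,y_L^\circ$ be the values of $y$ simulated at $\theta_0$. Suppose first that each exceeds $C^JR\|\delta\|$ in modulus. Then none changes sign between $\theta_0$ and $\theta$, so the simulated path is polynomial along that segment. The corresponding term of $H_\theta$ differs from its linearisation by at most $C^JR^2\|\delta\|^2$. In the remaining case, that difference is at most $C^JR\|\delta\|$.

Under SYM, $\nabla f$ is integrable, so $u_t$ has a bounded density. By (4.2), weighting by $\mathcal W_{\theta_0}$ and averaging over signs gives the simulated path $\nu^L$ times the law of the true path on $\{D_1=1\}$. Under this measure each $y_l^\circ$ has a density bounded by $C$. Splitting according to whether $R\le\|\delta\|^{-1/3}$, we obtain
$$\mathbb E\big[\mathcal W_{\theta_0}R\,\mathbf 1\{|y_l^\circ|\le C^JR\|\delta\|\}\big]\le C^J\|\delta\|^{1/3}.$$

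So $\mu_j(\theta)$ is linear in $\delta$ up to an error of at most $C^J\|\delta\|^{4/3}$. Lemma B.3 identifies the linear term as the $j$th entry of $-G\delta$. At $\theta_n$, this error contributes $n^{-1/6+o(1)}$ to $n^{1/2}M_n(\theta_n)$. Lemma C.2, (C.2) and (B.3) now give (C.1). The omitted dates at the end of the sample contribute $n^{-1/2+o(1)}$.

Finally, consider the term of $\hat V$ with $t'-t=i$. Up to end effects, each of its entries is an average of the form in Lemma C.2, with $Y_t=(Y_t^J,Y_{t+i}^J)$. It is therefore within $n^{-1/2+o(1)}$, in $L^2$, of the mean of its kernel. By the Lipschitz bound, that mean is within $n^{-1/2+o(1)}$ of the corresponding lag-$i$ covariance of the $\varphi_{j,\theta_0}$. By (B.3), these covariances sum over $|i|<J$ to $V$. ∎

*Proof of Theorem 4.1.* With probability arbitrarily close to one, $\bar\theta$ is one of a bounded number of grid points within $O(n^{-1/2})$ of $\theta_0$. Lemma C.3 therefore applies at $\bar\theta$ and at each $\bar\theta+n^{-1/2}\iota_i$. It gives $\hat G=G+O_p(n^{-1/7})$ and $\hat V=V+O_p(n^{-1/7})$.

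Put $\lambda:=(V+J^{-1}I_J)^{-1}G$. The inverse has norm at most $J$, and $\|G\|\le C^J$. Hence $\|\lambda\|\le n^{o(1)}$ and $\hat\lambda=\lambda+O_p(n^{-1/8})$.

The $i$th column of $\lambda$ minimises
$$\|\iota_i'\tilde\ell-b'\psi\|_2^2+J^{-1}\|b\|^2$$
over $b\in\mathbb R^J$. By Lemma C.1, the first term can be made arbitrarily small with a fixed, finitely supported $b$. The minimum therefore tends to zero. Thus $\lambda'\psi\to\tilde\ell$ in $\mathcal H$, and $\lambda'G\to\tilde{\mathcal I}$. It follows that $\hat\lambda'\hat G\overset p\to\tilde{\mathcal I}$.

Since martingale differences are orthogonal, we also have $n^{-1/2}\sum_t[\lambda'\psi(t)-\tilde\ell_t]\to0$ in $L^2$. By (C.1),
$$n^{1/2}\hat\lambda'M_n(\bar\theta)=n^{-1/2}\sum_{t=1}^n\tilde\ell_t-\tilde{\mathcal I}\,n^{1/2}(\bar\theta-\theta_0)+o_p(1).$$
Substitution into (4.4) gives the stated expansion, and the martingale central limit theorem gives the limit law. Regularity follows from (B.4) and Le Cam's third lemma, because $\tilde{\mathcal I}^{-1}\langle\tilde\ell,\delta'\ell+Bh\rangle=\delta$. ∎

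## Appendix D. Gaussian maximum likelihood

Let $U_j:=\sum_{t=0}^j(1+\|Z_t\|^2)$ and $U:=U_\tau$.

**Lemma D.1.** *Under the assumptions of Theorem 4.2, $\mathbb Ee^{\eta U}<\infty$ for some $\eta>0$.*

*Proof.* The map $\Lambda$ is Lipschitz, and $\|Z_t-\Lambda(Z_{t-1})\|\le C(1+\|\varepsilon_t\|)$. By (F2), there is an $M$ such that
$$\|Z_t\|\le\tfrac12\|Z_{t-M}\|+C\sum_{i=0}^{M-1}(1+\|\varepsilon_{t-i}\|).$$
Iterating, and using stationarity, gives $\|Z_t\|\le C\sum_{i\ge0}\varrho^i(1+\|\varepsilon_{t-i}\|)$.

For $j\ge1$, it follows that $U_j\le\sum_ib_i(1+\|\varepsilon_i\|^2)$, with constants $0\le b_i\le C$ such that $\sum_ib_i\le Cj$. By Gaussianity, $\mathbb Ee^{\eta U_j}\le e^{C\eta j}$ for all small $\eta$. In particular, $\mathbb P\{U_j>Rj\}\le e^{-j}$ for a large constant $R$.

Suppose $U_j\le Rj$ and $j\ge2k$. Then at least $j/(4k)$ of the multiples $t$ of $k$ in $[0,j-k]$ have $\|Z_t\|^2\le4kR$. After any date with $\|Z_t\|^2\le4kR$, the next $k$ values of $y$ are all positive with conditional probability at least some $p_0>0$. For $t\le j-k$, that event implies $\tau\le j$. Hence
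$$\mathbb P\{\tau>j\}\le e^{-j}+(1-p_0)^{j/(4k)}.$$
By the Cauchy–Schwarz inequality, $\mathbb Ee^{\eta U}\le\sum_j\mathbb P\{\tau=j\}^{1/2}e^{C\eta j}$, which is finite for small $\eta$. ∎

*Proof of Theorem 4.2.* The likelihood factorises over blocks, the last of which may be incomplete. On $\{D_1=1\}$, let $p_{\alpha,j}$ be the density of $(w_1,\ldots,w_j)$ given $s_0$, and put $p_\alpha:=p_{\alpha,\tau}$. These densities are continuous in $\alpha$.

**(i) Local bounds.** Fix a small $\eta>0$. Let $j\le\tau$, and let $\alpha$ lie in a small enough neighbourhood of $\alpha_0$. The complete-data likelihood ratio over dates $1,\ldots,j$ then lies in $[e^{-\eta U},e^{\eta U}]$, and its first two derivatives are bounded by $Ce^{2\eta U}$. Its conditional expectation given $\mathcal G_j$ is $p_{\alpha,j}/p_{\alpha_0,j}$.

Put $\Xi:=\sup_j\mathbb E[e^{2\eta U}\mid\mathcal G_j]$. By Jensen's inequality, $p_{\alpha,j}/p_{\alpha_0,j}\ge\Xi^{-1}$. The first two derivatives of $\log p_{\alpha,j}$ are therefore bounded by $C\Xi^4$. By Lemma D.1 and Doob's inequality, $\mathbb E\Xi^8<\infty$ when $\eta$ is small.

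Restricting each latent value to $[-1,0]$ in the integral that defines $p_{\alpha_0,j}$ also gives
$$\log p_{\alpha_0,j}\ge-CU. \tag{D.1}$$

**(ii) Identification and information.** A block has length one when $y_1>0$. Then $p_\alpha$ is the $N[c+As_0,\Omega]$ density at $z_1$. Its values on an open set of $(s_0,z_1)$ determine $(c,A,\Omega)$.

Next consider blocks with $y_1\le0$ and $y_2,\ldots,y_{k+1}>0$. Let $\Gamma:=(\gamma_{0,x}',\gamma_1',\ldots,\gamma_k')'$ and $m:=c_1+a's_0$. Let $\mathbf r$ stack $x_1-c_x-A_xs_0$ and the vectors $w_{1+j}-c-As_j$, $1\le j\le k$. On these blocks,
$$p_\alpha=g_\Gamma(\mathbf r):=\int_{-\infty}^0\phi(y-m,\ \mathbf r-\Gamma y)\,dy, \tag{D.2}$$
where $\phi$ is the $N[0,I_{k+1}\otimes\Omega]$ density.

Given $s_0$, the vector $\mathbf r$ ranges over a nonempty open set. Both $g_\Gamma$ and its derivatives in $\Gamma$ are real analytic in $\mathbf r$ on the whole space, so their values on that set determine them everywhere. Moreover,
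$$\int\mathbf r\,g_\Gamma(\mathbf r)\,d\mathbf r=\Gamma\,\mathbb E\min\{m+u_1,0\}+(\text{a term not depending on }\Gamma), \tag{D.3}$$
and the expectation, taken with $m$ fixed, is strictly negative. Hence $p_\alpha=p_{\alpha_0}$ almost surely only if $\alpha=\alpha_0$. Since $p_\alpha$ integrates to at most one, Jensen's inequality gives
$$\mathbb E[D_1\log(p_\alpha/p_{\alpha_0})]<0\qquad(\alpha\ne\alpha_0). \tag{D.4}$$

Put $S:=\nabla\log p_{\alpha_0}$ and $\mathcal I:=\mathbb E[D_1SS']$. Suppose that $\delta'S=0$ almost surely on $\{D_1=1\}$. Blocks of length one show that the $(c,A,\Omega)$ entries of $\delta$ vanish. The derivative of $g_\Gamma$ in the direction $\delta$ then vanishes on an open set, and so everywhere. Differentiating (D.3) gives $\delta=0$. Thus $\mathcal I$ is positive definite.

**(iii) Reduction to a compact set.** Let $b(\Omega):=\max\{1,\lambda_{\min}(\Omega)^{-p/2}\}$. At an uncensored date, the Gaussian factor in the complete-data density is at most $b(\Omega)$. At a censored date, its integral over $y_t$ is at most the maximum of the density of $v_t+\gamma_{0,x}u_t$ under $\alpha$, or one if $p=1$. That vector has variance at least $\lambda_{\min}(\Omega)I_{p-1}$, so this integral is also at most $b(\Omega)$. Working backwards from date $j$ gives, for every $\alpha$,
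$$p_{\alpha,j}\le b(\Omega)^j. \tag{D.5}$$

Let $n_1$ be the number of blocks of length one. Then $n_1/n$ has a positive limit, and the second moment matrix of $(z_t',1,s_{t-1}')'$ over these blocks has a positive definite limit. Apply (D.5) to all the other blocks. For some $\kappa>0$, with probability tending to one and simultaneously for all $\alpha$,
$$\frac{L_n(\alpha)}n\le\log b(\Omega)-\frac{n_1}{2n}\log\det\Omega-\kappa\Big[\operatorname{tr}\Omega^{-1}+\frac{\|(c,A)\|^2}{\lambda_{\max}(\Omega)}\Big].$$
The right side tends to $-\infty$ as $(c,A,\Omega)$ leaves the compact subsets of its domain. By (D.1), $n^{-1}L_n(\alpha_0)\ge-C$ with probability tending to one. So any $\alpha$ with $L_n(\alpha)\ge L_n(\alpha_0)$ has $(c,A,\Omega)$ in a fixed compact set.

On that set, (D.2) gives $g_\Gamma\le C(1+\|\Gamma\|^2)^{-1/2}$. Blocks of this type have positive frequency. Together with (D.5), this confines $\Gamma$ to a compact set as well. In particular, $\hat\alpha_n$ exists with probability tending to one.

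**(iv) Consistency.** On the compact set just found, (D.1) and (D.5) give $\log(p_{\alpha,j}/p_{\alpha_0,j})\le CU$ for $j\le\tau$. By (D.4) and monotone convergence, each $\alpha\ne\alpha_0$ has a neighbourhood $\mathcal N$ with
$$\mathbb E\Big[D_1\sup_{\alpha^*\in\mathcal N}\log(p_{\alpha^*}/p_{\alpha_0})\Big]<0.$$
The incomplete last block adds at most $o_p(n)$ to the loglikelihood ratio. A finite covering argument and the ergodic theorem now show that any sequence $\alpha_n$ with $L_n(\alpha_n)\ge L_n(\alpha_0)$ is consistent. This covers $\hat\alpha_n$, and also the restricted estimator under a true null hypothesis.

**(v) Limit distribution.** Let $\xi_t$ now be the complete-data score for $\alpha$, and $\dot\xi_t$ the corresponding Hessian. By step (i) and Lemma B.1,
$$\nabla L_n(\alpha_0)=\sum_{t=t_0}^n(\Pi\xi)_t.$$
The summands are stationary, ergodic martingale differences, with variance $\mathcal I$ by (B.1). Hence $n^{-1/2}\nabla L_n(\alpha_0)\rightsquigarrow N[0,\mathcal I]$.

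By step (i) and the uniform ergodic theorem, $n^{-1}\nabla^2L_n(\alpha)$ converges uniformly near $\alpha_0$ to the continuous function $\mathbb E[D_1\nabla^2\log p_\alpha]$. At $\alpha_0$ this limit is $-\mathcal I$, because optional stopping gives
$$\mathbb E\Big[D_1\frac{\nabla^2p_{\alpha_0}}{p_{\alpha_0}}\Big]=\mathbb E\Big[D_1\Big\{\sum_{t=1}^\tau\dot\xi_t+\Big(\sum_{t=1}^\tau\xi_t\Big)\Big(\sum_{t=1}^\tau\xi_t\Big)'\Big\}\Big]=\mathbb E\Big[D_1\sum_{t=1}^\tau(\dot\xi_t+\xi_t\xi_t')\Big]=0.$$

A second-order Taylor expansion of $L_n$ now yields the limit law of $\hat\alpha_n$. Maximising the same expansion over the tangent space of the null hypothesis yields the chi-squared limit of the likelihood ratio statistic. ∎
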